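# Real structures on irregular varieties of bounded complex degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that real varieties of a given dimension and complex degree form finitely many equivariant deformation classes, provided that, after an unramified covering, their Albanese fibers are points or varieties of general type. For these varieties, this answers a question of Laszlo and Viterbo.

## 1. Introduction

A *real variety* is a pair $(X,\sigma)$, where $X$ is a nonsingular connected complex projective variety and $\sigma$ is an anti-holomorphic involution of $X$. Its *complex degree* is the least degree of a projective embedding of $X$. Its *real degree* is the least degree of an embedding that takes $\sigma$ to the standard complex conjugation.

By a *deformation* of $(X,\sigma)$ we mean a smooth path of complex structures on $X$ for which $\sigma$ stays anti-holomorphic. The intermediate manifolds need not be algebraic. Deformations and isomorphisms generate *deformation equivalence*. Equivalent varieties are equivariantly diffeomorphic.

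Real varieties of a given dimension and real degree are parametrized by real points of finitely many Hilbert schemes, so they form finitely many deformation classes. Laszlo and Viterbo [LV] raised the question whether finiteness, at least up to diffeomorphism, persists when only the complex degree is bounded. The question is singled out as open in Kharlamov's survey [Kh, §3.2].

Call $X$ *Albanese big* if the components of a general fiber of the Albanese map $a\colon X\to a(X)$ are of general type. Points count as varieties of general type. Equivalently, $K_X+a^*L$ is big for some ample divisor $L$ on the Albanese variety. This birational property holds for varieties of maximal Albanese dimension, for varieties of general type, and for their products.

**1.1. Theorem.** *For any $n$ and $d$ there is a number $D$ with the following property. Let $(X,\sigma)$ be a real variety of dimension $n$ and complex degree at most $d$, and assume that some finite unramified covering of $X$ is Albanese big. Then $(X,\sigma)$ can be deformed to a real variety of real degree at most $D$.*

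*In particular, these varieties form finitely many deformation classes, and their real parts have finitely many diffeomorphism types.*

There is no restriction on the dimension and no minimality assumption. We do not settle the question in full: the theorem says nothing about uniruled varieties, or about simply connected varieties that are not of general type.

For arbitrary varieties, Laszlo and Viterbo [LV] bound the $\mathbb Z/2$-Betti numbers of the real part in terms of the complex degree. Finiteness up to deformation is known for curves, surfaces and canonically polarized varieties (see [Kh]), and within each complex deformation class of hyperkähler manifolds [DIK]. There are also criteria for a single variety to have finitely many real forms [CF, DGL], a property that fails in general [Le]. These criteria give no uniformity in a family. We know of no earlier result covering, for instance, all bounded families of varieties birational to abelian varieties.

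The deformation in Theorem 1.1 cannot be avoided.

**1.2. Example.** Let $p\ge2$ be an integer. Let $S$ be a positive definite symmetric $2\times2$ matrix of determinant $(p-1)/p$ whose three entries are linearly independent over $\mathbb Q$. Write points of $\mathbb C^2$ as $x+iy$, put $y=S\operatorname{diag}(1,p)\,u$, and divide by the lattice $x,u\in\mathbb Z^2$. The resulting real torus has integral $(1,1)$-classes
$$
h=dx_1\wedge du_1+p\,dx_2\wedge du_2,\qquad \delta=dx_1\wedge dx_2+(p-1)\,du_1\wedge du_2 .
$$
The class $h$ is ample, $h^2=2p$, $h\delta=0$, and $(h+\delta)^2=2$. Thus $h+\delta$ is a principal polarization, and the complex degree is at most $18$. By the choice of $S$, every skew-invariant integral $(1,1)$-class is a multiple of $h$. Hence the real degree is at least $2p$.

To handle coverings we work with finite groups. Let $G$ be a finite group with a homomorphism $\varepsilon\colon G\to\{\pm1\}$. In a *Klein action* of $G$, an element $g$ acts holomorphically if $\varepsilon(g)=1$ and anti-holomorphically otherwise. A set of varieties is *bounded* if their dimensions and complex degrees are bounded.

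**1.3. Theorem.** *Let $\mathcal F$ be a bounded set of Albanese big varieties. There is a number $D$, depending only on $\mathcal F$ and $G$, such that every Klein action of $G$ on a member of $\mathcal F$ can be deformed to an action on a variety with an invariant effective very ample divisor of degree at most $D$.*

The technique of reaching a fixed polarization through non-algebraic manifolds is due to Huybrechts [H] and, in the real setting, to Degtyarev, Itenberg and Kharlamov [DIK]. Both papers treat hyperkähler manifolds. In our case a deformation of the Albanese torus need not lift to $X$. In Section 2 we find finitely many subquotients of the torus that account for all obstructions, and we show that they carry canonical polarizations. In Section 3 we deform the torus while keeping these subquotients fixed. The theorems are proved in Section 4.

## 2. Homological types

**2.1. Lemma.** *Being Albanese big is inherited by finite unramified coverings and is constant in connected smooth projective families.*

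*Proof.* The pull-back of $K_X+a^*L$ to a covering is big, and its second summand comes from the Albanese variety of the covering. This gives the first statement.

In a family, let $L$ be a polarization of the family of Albanese varieties, and let $r\ge1$. Locally over the base, choose a smooth family of divisors in $|2r\,a^*L|$. The double coverings branched along them form a smooth projective family, and their canonical classes are the pull-backs of $K+r\,a^*L$. Plurigenera are constant in smooth projective families [S]. So, for each $r$, bigness of $K+r\,a^*L$ does not depend on the fiber. ∎

Let $X$ be Albanese big, of dimension $n$, with Albanese map $a\colon X\to A$. We write $A=V/\Lambda$ and denote by $J$ the complex structure on the real vector space $V$. A Klein action on $X$ induces an affine action on $A$ and a linear one on $V$.

We use two theorems on the Kodaira dimension $\kappa$.

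1. (Kollár [Ko].) If $X\to S$ is a fiber space whose general fiber $F$ is of general type, then $\kappa(X)\ge\dim F+\kappa(S)$.
2. (Kawamata [Ka].) If $\kappa(F)=0$, then the Albanese map of $F$ is surjective with connected fibers.

A variety generically finite over a subvariety of $A$ has $\kappa\ge0$. Applying (1) to the Stein factorization of $a$, we get $\kappa(X)\ge0$.

Choose $m$ such that $|mK_X|$ defines the Iitaka fibration, and let $P$ be the target projective space. Let $\mu\colon\tilde X\to X$ be the algorithmic principalization of the base ideal of $|mK_X|$, see [ENV]. It commutes with isomorphisms and with conjugation of the ground field, so Klein actions lift to $\tilde X$. We obtain morphisms
$$
\varphi\colon\tilde X\to P,\qquad \psi=(a,\varphi)\colon\tilde X\to M=A\times P ,
$$
where $a\circ\mu$ is abbreviated to $a$. Put $Y=\psi(\tilde X)$. The translations of $A$ act on $M$.

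Let $F$ be the generic fiber of $\varphi$. It is defined over the function field $\mathbf k$ of $\varphi(\tilde X)$. Let $F\to F_0$ be the map to its Albanese torsor.

**2.2. Lemma.** *The map $F\to F_0$ is birational, and $F_0$ is an unramified covering of a coset of an abelian subvariety $B\subset A$. In particular, $\psi$ is generically finite and $B$ is the stabilizer of $Y$.*

*Proof.* The restriction $K_F+a^*L$ of the big class $K_{\tilde X}+a^*L$ is big. Hence the general fibers of $F\to a(F)$ are of general type. Since $\kappa(F)=0$, they are finite by (1), and (2) gives the claim. The subvariety $B$ is defined over $\mathbb C$ because abelian subvarieties are rigid. ∎

Each vector $v\in V$ tangent to $B$ thus lifts to a meromorphic vector field $\theta_v$ on $\tilde X$, tangent to the fibers of $\varphi$.

**2.3. Lemma.** *There are a divisor $e$ on $X$ and a pluricanonical divisor $\Delta$ on $\tilde X$ such that*

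1. *$e$ and $K_X+e$ are relatively very ample over $A$;*
2. *the support of $\Delta$ contains that of $\mu^*e$, the exceptional divisors of $\mu$, and the poles of all the fields $\theta_v$.*

*Proof.* Call a prime divisor of $\tilde X$ *special* if it is contracted by $\mu$, or does not dominate $\varphi(\tilde X)$, or is contracted by $F\to F_0$. Divisors of the first and third kinds lie in every pluricanonical divisor. A divisor of the second kind lies in the pull-back of a hypersurface of $P$, which is part of a pluricanonical divisor. The fields $\theta_v$ are regular on $F_0$, so their poles are special. It therefore suffices to find $e$ with special components.

Choose an origin in $A$ and a homomorphism $A\to B$ that restricts to an isogeny of $B$. Over the algebraic closure of $\mathbf k$, the induced map $F_0\to B_{\mathbf k}$ is an isogeny. Hence it identifies $\operatorname{Pic}(B_{\mathbf k})\otimes\mathbb Q$ with $\operatorname{Pic}(F_0)\otimes\mathbb Q$.

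Let $S$ be a nonsingular projective model of $\mathbf k$. A line bundle on $B_{\mathbf k}$ extends to $B\times S$ and, up to a pull-back from $S$, comes from $B\times\operatorname{Alb}S$. The map $\tilde X\to B\times\operatorname{Alb}S$ factors through $A$. So $\operatorname{Pic}(A)\otimes\mathbb Q\to\operatorname{Pic}(F_0)\otimes\mathbb Q$ is onto.

Consequently, if $H$ is ample on $X$, some positive multiple of $\mu^*H$ is linearly equivalent to $a^*L'+\tilde e$, where $L'$ is a divisor on $A$ and $\tilde e$ has special components. Then $\mu_*\tilde e$ is relatively ample over $A$, and we take for $e$ a large multiple of it. ∎

Let $E_1,\dots,E_s$ be the components of $\Delta$. For an integer $l>0$, let $T_j\subset M$ be the subscheme with ideal $\{f\mid\operatorname{ord}_{E_j}\psi^*f\ge l\}$, and put $T_0=Y$. Each $T_j$ is irreducible and has no embedded points. For $0\le j\le s$ we use the following notation:

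- $S_j$ is the group of translations preserving $T_j$;
- $C_j\subset A$ is the smallest coset of an abelian subvariety that contains the projection of the support of $T_j$;
- $U_j\subset W_j\subset V$ are the tangent spaces of $S_j$ and $C_j$.

These subspaces are rational and $J$-invariant. Note that $C_0=A$ and that $U_0$ is the tangent space of $B$.

**2.4. Lemma.** *If $l$ is sufficiently divisible and $v\in U_0\cap U_j$, $j\ge1$, then $\theta_v$ is regular at the generic point of $E_j$ and tangent to $E_j$.*

*Proof.* The extension $\mathbb C(\tilde X)/\mathbb C(Y)$ is finite. Hence there are $u_1,\dots,u_{n-1}\in\mathbb C(Y)$ that are units along $E_j$ and restrict to a transcendence basis of $\mathbb C(E_j)$. Write $u_i=f_i/f_0$, where the $f_i$ are regular at the generic point of $\psi(E_j)$ and $l_0=\operatorname{ord}_{E_j}f_0>0$. If $l_0$ divides $l$, we can multiply all $f_i$ by a power of $f_0$ and assume that they have order exactly $l$.

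The derivation $v$ preserves the ideal of $T_j$, so $\theta_vf_i$ has order at least $l$. Thus $\theta_v$ takes regular values on the forms $df_0/f_0,du_1,\dots,du_{n-1}$. These forms are a basis of $\Omega^1(\log E_j)$ at the generic point of $E_j$. ∎

We now polarize the quotients $W_j/U_j$. We use a higher order version of the Gauss map of a subvariety of a torus, cf. [GH].

Let $Z_j$ be the support of $T_j$. For $z=(x,p)\in Z_j$, take the $r$-th infinitesimal neighborhood of $z$ in $T_j$ and translate it by $-x$. The result is a quotient of $\mathcal O_{M}/\mathfrak m_{(0,p)}^{r+1}$, that is, a point $\gamma_r(z)$ of a Grassmann bundle over $P$. By generic flatness of the normal cone of the diagonal in $Z_j\times T_j$, all the maps $\gamma_r$ are morphisms on one dense open subset $Z_j^\circ\subset Z_j$.

**2.5. Lemma.** *For large $r$, two points of $Z_j^\circ$ have the same image under $\gamma_r$ if and only if they lie in one orbit of $S_j$.*

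*Proof.* The closed subsets $\{\gamma_r(z)=\gamma_r(z')\}$ of $Z_j^\circ\times Z_j^\circ$ decrease with $r$, so they stabilize. For a pair in the stable subset, the translation $\tau$ taking $z$ to $z'$ identifies the formal germs of $T_j$ at these points. Then $\tau T_j$ and $T_j$ coincide near $z'$. Being irreducible and without embedded points, they coincide everywhere. The converse is clear. ∎

Fix such an $r$, common to all $j$. Embed the Grassmann bundles by the Plücker line bundle twisted by $\mathcal O_P(r')$, with one large $r'$. Let $Z'_j$ be the closure of $\gamma_r(Z_j^\circ)$. By Lemma 2.5, the projection $Z_j\to C_j/S_j$ factors through a rational map on $Z_j'$.

If $Z_j'$ is a point, then $W_j=U_j$. Otherwise, let $\Gamma_j$ be the normalization of a general curve section of $Z_j'$. Such a curve can be drawn through two general points. Hence, by the rigidity of abelian subvarieties, its image lies in no proper coset of $C_j/S_j$. The class $[\Gamma_j]\in\bigwedge^2(W_j/U_j)$ is therefore a rational bivector of type $(1,1)$ that is positive on $i\alpha\wedge\bar\alpha$ for each holomorphic $1$-form $\alpha\ne0$. Its inverse, with the appropriate sign, is a polarization $c_j$ of $W_j/U_j$: a rational $J$-invariant skew form with $c_j(w,Jw)>0$ for $w\neq0$.

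Finally, let $h$ be the hyperplane class of $P$. Define four polynomials in $x\in H^2(A;\mathbb Q)$ and $t$:
$$
\begin{aligned}
p_1(x,t)&=\chi\bigl(\tilde X,K_{\tilde X}+t(x+h)\bigr),&
p_3(x)&=\sum_{j\ge1}(x+h)^{\dim Z_j}\cdot[Z_j],\\
p_2(x,t)&=\chi\bigl(\tilde X,K_{\tilde X}+e+t(x+h)\bigr),&
p_4(x)&=(K_X+e+x)^n\cdot[X].
\end{aligned}
$$
Here pull-backs are omitted, and $\chi$ stands for the Riemann–Roch expression.

The *homological type* of $X$ consists of the lattice $\Lambda$, the set of triples $(U_j,W_j,c_j)$, and the polynomials $p_i$. An *automorphism* of the type is a pair $(g,\varepsilon)\in GL(\Lambda)\times\{\pm1\}$ with two properties. First, $g$ takes each triple $(U_j,W_j,c_j)$ to a triple of the form $(U_{j'},W_{j'},\varepsilon c_{j'})$. Second, the substitution $x\mapsto\varepsilon g^*x$ preserves the $p_i$.

The type depends only on $(X,m,e,\Delta)$ and on the integers $l,r,r'$. No polarization of $X$ or $A$ enters its construction. Hence a Klein action that preserves $e$ and $\Delta$ acts by automorphisms of the type. The signs appear because anti-holomorphic maps reverse the orientation of curves.

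**2.6. Proposition.** *For all Klein actions of $G$ on members of $\mathcal F$, the choices above can be made so that*

1. *$e$ and $\Delta$ are $G$-invariant;*
2. *$\dim P$ and the coefficients of $\mu^*e$ are bounded;*
3. *up to isomorphism, only finitely many homological types with an action of $G$ occur.*

*Proof.* By Lemma 2.1, we may assume that $\mathcal F$ consists of all fibers of a smooth projective family over a base of finite type. Apply Lemmas 2.2 and 2.3 to the geometric generic fiber over a component of the base. After a generically finite base change, $m$, $\mu$, $e$ and $\Delta$ spread out over a dense open subset and keep their properties. For $\mu$ we use the theorem of [ENV]: the base of a family of ideals has a finite stratification such that the algorithmic principalization is simultaneous over each stratum.

By Noetherian induction, we can thus choose $m$, $e$ and $\Delta\in|kK_{\tilde X}|$ for all $X\in\mathcal F$ so that $m$, $k$ and the coefficients of $e$ are bounded.

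Given an action, replace $e$ and $\Delta$ by $\sum_g g(e)$ and $\sum_g g(\Delta)$. The conclusions of Lemma 2.3 still hold. The new $\Delta$ lies in a bounded multiple of the canonical system, and the new $e$ is supported on $\mu(\Delta)$ and has bounded coefficients. So the quadruples $(X,m,e,\Delta)$ still belong to a family of finite type, which does not depend on the action. This proves (1) and (2).

Now apply Noetherian induction to this second family. It is covered by finitely many families over connected bases, over each of which Lemmas 2.4 and 2.5 hold with constant $l,r,r'$, and $\tilde X$, $T_j$, $Z_j$, $S_j$, $C_j$, $\Gamma_j$ vary flatly. The homological type is constant in each of them, so only finitely many types occur.

The automorphisms of a type are the integral points of a linear algebraic group over $\mathbb Q$. Such a group of integral points has finitely many conjugacy classes of finite subgroups [PR, Theorem 4.3]. This proves (3). ∎

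## 3. Deformations

Fix a homological type with an action of $G$. A complex structure $J$ on $V$ is *admissible* if

- $gJ=\varepsilon(g)Jg$ for all $g\in G$;
- $J$ preserves $U_j$ and $W_j$, and $c_j$ is a polarization of $W_j/U_j$, for all $j$;
- $(V/\Lambda,J)$ is an abelian variety.

A smooth path $L_t\in GL(V)$, $0\le t\le1$, with $L_0=1$, is *allowed* if each $L_t$ commutes with $G$ and $(L_t-1)W_j\subset U_j$ for all $j$.

**3.1. Lemma.** *There is a finite set $\Omega$ of integral skew forms $\omega$ on $\Lambda$, satisfying $g^*\omega=\varepsilon(g)\omega$, with the following property. For every admissible $J$ there is an allowed path $L_t$ such that $L_1JL_1^{-1}$ is polarized by an element of $\Omega$.*

*Proof.* We may assume that an admissible $J$ exists. The algebras below are defined over $\mathbb Q$, and $J$ is a real point of them.

Let $\mathcal E$ be the algebra of endomorphisms of $V$ that preserve all $U_j$ and $W_j$. It acts on $Q=\bigoplus W_j/U_j$, where the sum runs over the distinct triples. Let $\mathfrak a$ be the kernel of this action and $\mathcal B\subset\operatorname{End}Q$ its image. Denote by $*$ the adjoint with respect to $c=\bigoplus c_j$, and put $\mathcal C=\mathcal B\cap\mathcal B^*$.

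On $Q$ we have $J^*=-J$, so the image of $J$ lies in $\mathcal C_{\mathbb R}$. Hence $\mathcal C_{\mathbb R}$ is closed under the adjoint for the positive definite form $c(\cdot,J\cdot)$, and $\mathcal C$ is semisimple. Let $\mathcal A\subset\mathcal E$ be the preimage of $\mathcal C$. Its radical $\mathfrak r$ lies in $\mathfrak a$, and $\mathcal A_{\mathbb R}$ contains every admissible $J$.

The group $G$ acts on $\mathcal A$ by conjugation. In characteristic zero, the radical has a semisimple complement $\mathcal S$ invariant under any given finite group of automorphisms [T]. Write $\mathcal S=\mathcal S_0\times\mathcal S_1$, where $\mathcal S_0=\mathcal S\cap\mathfrak a$ and $\mathcal S_1\cong\mathcal C$. Let $V=V_0\oplus V_1$ be the corresponding rational $G$-invariant splitting. None of these choices depends on $J$.

*Removing the radical.* Write $J=J'+\nu$ with $J'\in\mathcal S_{\mathbb R}$ and $\nu\in\mathfrak r_{\mathbb R}$. Then $J'^2=-1$, and conjugation by $g$ multiplies both $J'$ and $\nu$ by $\varepsilon(g)$. The path of unipotent operators
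$$
L'_t=1-\tfrac t2J'\nu
$$
is allowed. Its end $L'_1=\frac12(1-J'J)$ satisfies $L_1'J=J'L_1'$.

The structure $J'$ is polarizable. Indeed, as a rational $\mathcal S$-module, $V$ is isomorphic to $\bigoplus_i\mathfrak r^iV/\mathfrak r^{i+1}V$. On each summand $J'$ coincides with $J$, and a subquotient of an abelian variety is abelian.

*The summand $V_1$.* The $\mathcal C$-module $Q$ is faithful, so there is a rational $\mathcal S_1$-linear embedding of $V_1$ into a sum of copies of $Q$. Restricting $c$, we get one form on $V_1$ that polarizes $J'|_{V_1}$ for every admissible $J$.

*The summand $V_0$.* Consider the real algebraic set of elements $I\in\mathcal S_{0,\mathbb R}$ with $I^2=-1$ on $V_0$ and $gI=\varepsilon(g)Ig$ for all $g$. It has finitely many connected components. Two close points $I,I'$ are conjugate by $\frac12(1-I'I)$. So each component is an orbit of the identity component of the group of $G$-invariant units of $\mathcal S_{0,\mathbb R}$.

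In each component that contains a polarizable structure, fix one such structure and a polarization of it. There is a smooth path $L''_t$ of $G$-invariant units, starting at $1$, whose end conjugates $J'|_{V_0}$ to one of the fixed structures. Extended by the identity on $V_1$, this path is allowed, because $\mathcal S_0\subset\mathfrak a$.

Put $L_t=L_t''L_t'$. Then $L_1JL_1^{-1}$ is polarized by one of finitely many rational forms $b$ on $V_0\oplus V_1$. It is also polarized by $\sum_g\varepsilon(g)g^*b$. Clearing denominators, we obtain $\Omega$. ∎

Return to a variety $X$ with a Klein action preserving $e$ and $\Delta$. Given an allowed path, let $A_t$ be the torus $A$ with the complex structure $J_t=L_tJL_t^{-1}$.

**3.2. Proposition.** *There are an equivariant isotopy $\Phi_t$ of $A$ and deformations $X_t$, $\tilde X_t$ of the Klein actions on $X$, $\tilde X$ such that $\mu$, $\varphi$ and $a_t=\Phi_t\circ a\colon X_t\to A_t$ are holomorphic.*

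*Locally over the torus, the sequence $\tilde X_t\to X_t\to A_t$ is isomorphic to $\tilde X\to X\to A$, by isomorphisms that preserve $\varphi$ and each $E_j$.*

*Proof.* For $y$ close to $C_j$, let $\nu_j(y)\in V/W_j$ be the class of $y-x$, where $x\in C_j$ is any point close to $y$. We first find an equivariant smooth map $\eta\colon A\to V$ such that
$$
\eta\equiv\nu_j \bmod W_j\quad\text{near }C_j,\qquad 0\le j\le s .
$$
Cover $A$ by small balls so that a ball with center $x$ meets $C_j$ only if $x\in C_j$. For a subordinate partition of unity $\rho_x$, the map $y\mapsto\sum_x\rho_x(y)(y-x)$ satisfies these congruences. So does its average over $G$, which we take for $\eta$.

Put $N_t=\dot L_tL_t^{-1}$, so that $N_tW_j\subset U_j$. Let $\Phi_t$ be the flow of the time-dependent vector field $N_t\eta$. It is equivariant. Along $C_j$ the field takes values in $U_j\subset W_j$, so $\Phi_t$ preserves $C_j$.

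Near $C_j$, the operator $d\eta-1$ takes values in $W_j$. Hence, near $C_j$,
$$
\frac d{dt}\,d\Phi_t=N_t\,d\eta\,d\Phi_t\equiv N_t\,d\Phi_t \bmod U_j .
$$
Since $N_t$ preserves $U_j$, this is a linear differential equation for a map $V\to V/U_j$. The path $L_t$ satisfies the same equation with the same initial value. Therefore
$$
d\Phi_t\equiv L_t\bmod U_j\quad\text{near }C_j.\tag{$*$}
$$

Fix $y\in A$, and let $U(y)$ be the intersection of the $U_j$ over all $j$ with $y\in C_j$. In particular, $U(y)\subset U_0$. Choose a small ball $O$ around $y$, disjoint from the remaining cosets. By Lemmas 2.3 and 2.4, the fields $\theta_v$, $v\in U(y)$, have no polar divisors over $O$. So they are holomorphic over $O$, both on $\tilde X$ and on $X$, and they are tangent to the $E_j$.

For $y'\in O$ put
$$
\beta_t(y')=y+L_t^{-1}\bigl(\Phi_t(y')-\Phi_t(y)\bigr),\qquad v_t(y')=\beta_t(y')-y' .
$$
We have $v_t(y)=0$. By $(*)$, after shrinking $O$, the map $v_t$ takes values in $U(y)$. Shrinking $O$ once more, we define, on the preimage of $O$ in $\tilde X$ or in $X$,
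$$
\Psi_t(q)=\exp\bigl(\theta_{v_t(a(q))}\bigr)(q).
$$
The flows exist because they cover small translations and $a$ is proper. The map $\Psi_t$ covers $\beta_t$. It is a diffeomorphism onto the preimage of $\beta_t(O)$, with inverse $q\mapsto\exp(-\theta_{v_t(\beta_t^{-1}a(q))})(q)$. It commutes with $\mu$ and preserves $\varphi$ and the $E_j$.

Pull back the complex structure by $\Psi_t$. For the new structure, $\varphi$ is holomorphic. So is the map $a_t$ to $A_t$, because
$$
a_t=\Phi_t(y)+L_t(a\circ\Psi_t-y).
$$
The pair $(a_t,\varphi)$ is an immersion on a dense open set, so at most one almost complex structure makes it holomorphic. Hence the structures constructed for different points $y$ agree on overlaps. They define integrable structures on $\tilde X$ and $X$ that depend smoothly on $t$, and the $\Psi_t$ are the required local isomorphisms.

Finally, $(a_t,\varphi)$ is equivariant, and the action of $G$ on $A_t\times P$ is a Klein action. By the same uniqueness, the actions on $\tilde X_t$ and $X_t$ are Klein actions. ∎

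## 4. Proofs of the theorems

**4.1. Proof of Theorem 1.3.** By Proposition 2.6, we may fix the homological type, the action of $G$ on it, and the space $P$. Below, "bounded" means bounded independently of $X$ and of the action.

Apply Proposition 3.2 to the path given by Lemma 3.1. The torus $A_1$ is polarized by some $\omega\in\Omega$, and we may fix $\omega$ as well. A line bundle $\mathcal L$ of class $x=3\omega$ embeds $A_1$ into a fixed space $\mathbb P^N$.

By the local isomorphisms of Proposition 3.2, the divisors $e$ and $K_{X_1}+e$ are relatively very ample over $A_1$. So $X_1$ is projective. The same isomorphisms preserve a $\mu$-ample exceptional divisor, so $\tilde X_1$ is projective too.

Consider the generically finite morphism $\psi_1=(a_1,\varphi)\colon\tilde X_1\to\mathbb P^N\times P$ and the sheaves
$$
\mathcal P=\psi_{1*}\mathcal O(K_{\tilde X_1}),\qquad \mathcal G=\psi_{1*}\mathcal O(K_{\tilde X_1}+\mu^*e).
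$$
Twists and degrees on $\mathbb P^N\times P$ refer to the Segre embedding. We claim that the sheaves $\mathcal G$ form a bounded family.

The Kawamata–Viehweg theorem [KMM] states that the higher direct images of $\mathcal O(K+H)$ under a projective morphism from a nonsingular variety vanish if $H$ is relatively nef and relatively big. For $\psi_1$ it applies to $H=0$ and to $H=\mu^*e$. Hence the Hilbert polynomials of $\mathcal P$ and $\mathcal G$ are $p_1(x,t)$ and $p_2(x,t)$. The same theorem gives $H^i(\mathcal P(t))=0$ for $i,t>0$. So $\mathcal P$ is $(n+1)$-regular, and it is a quotient of the fixed sheaf
$$
\mathcal V=\mathcal O(-n-1)^{\oplus p_1(x,n+1)}
$$
on the Segre ambient space.

The subvarieties $\psi_t(E_j)=(\Phi_t\times\mathrm{id})(Z_j)$ move by an isotopy, so the total degree of the $\psi_1(E_j)$ is $p_3(x)$. A variety of degree $\delta$ is a set-theoretic intersection of hypersurfaces of degree $\delta$. Hence some hypersurface of bounded degree contains all the $\psi_1(E_j)$ but not $\psi_1(\tilde X_1)$. The coefficients of $\mu^*e$ are bounded, so a bounded multiple of the pull-back of this hypersurface is at least $\mu^*e$. This gives an inclusion $\mathcal G(-k)\subset\mathcal P$ with $k$ bounded.

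The preimage of $\mathcal G(-k)$ in $\mathcal V$ has one of finitely many Hilbert polynomials. By Mumford's theorem, the regularity of a subsheaf of $\mathcal V$ is bounded in terms of its Hilbert polynomial, see [N]. Thus $\mathcal G$ is a quotient of a fixed sheaf and has a fixed Hilbert polynomial. All the sheaves $\mathcal G$ therefore occur in one Quot scheme, which proves the claim.

By generic base change and Noetherian induction, their direct images on $\mathbb P^N$ also form a bounded family. These direct images are the sheaves $a_{1*}\mathcal O(K_{X_1}+e)$. Hence, for a fixed $q$, they are globally generated after twisting by $\mathcal L^q$. It follows that
$$
H=K_{X_1}+e+(q+1)\,a_1^*\mathcal L
$$
is very ample. Its class satisfies $g^*[H]=\varepsilon(g)[H]$. For $H'\in|H|$, the divisor $\sum_g g(H')$ is effective, invariant and very ample, and its degree is $|G|^n\,p_4\bigl((q+1)x\bigr)$. ∎

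**4.2. Proof of Theorem 1.1.** We use the theorem of Kollár and Matsusaka [KM]: if $H$ is an ample divisor on a nonsingular $n$-dimensional variety, then some multiple of $H$, bounded in terms of $n$, $H^n$ and $KH^{n-1}$, is very ample.

The varieties of dimension $n$ and complex degree at most $d$ are fibers of finitely many smooth projective families over connected nonsingular bases. Suppose that one fiber of such a family has an Albanese big covering of degree $k$. Transporting the covering along paths in the base and using Lemma 2.1, we see that every fiber has one. So the degree $k$ can be chosen bounded.

Let $X'\to X$ be the covering defined by the intersection of all subgroups of index at most $k$ in $\pi_1(X)$. It is Albanese big. Its degree is bounded, since only finitely many groups $\pi_1(X)$ occur. By [KM], the varieties $X'$ form a bounded set.

The subgroup defining $X'$ is characteristic, so $\sigma$ lifts to $X'$. The lifts of $\sigma$ and of the identity form a group $G$ of bounded order with a Klein action on $X'$. Apply Theorem 1.3 to this action. The resulting deformation descends to a deformation of $(X,\sigma)$ to a real variety $(X_1,\sigma)$.

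The invariant very ample divisor descends to a $\sigma$-invariant effective ample divisor $H$ on $X_1$. The numbers $H^n$ and $K_{X_1}H^{n-1}$ are bounded, because the embedded coverings have bounded degree. By [KM], a bounded multiple of $H$ is very ample. Its space of sections is preserved by $f\mapsto\overline{f\circ\sigma}$, and a real basis gives a real embedding of bounded degree.

The second statement of the theorem follows, since real varieties of bounded dimension and real degree form finitely many deformation classes. ∎
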